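# Rough sheets of arbitrary regularity, and Skorohod–Stratonovich calculus down to Hurst index 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pathwise change of variable formula for real fields on $[0,1]^d$, for every $d$ and all positive mixed Hölder exponents. Each integral is a limit of explicit compensated Riemann sums, and every mixed Hölder field admits the required lift. For a class of Gaussian fields whose covariance need not factorize, we construct a canonical lift, prove convergence of Wick–Riemann sums, and compute all Skorohod–Stratonovich corrections. The class contains the fractional Brownian sheets with Hurst indices above $1/4$, and this threshold is sharp. The pathwise theory was previously known beyond the Young regime only for $d=2$ and exponents above $1/3$.

## 1. Introduction

Let $[d]=\{1,\dots,d\}$, let $\Pi$ be the set of partitions of $[d]$, and put $\partial_B=\prod_{i\in B}\partial_i$. For smooth $x:[0,1]^d\to\mathbb R$, the rectangular increment of $\varphi(x)$ over a box $Q$ is

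$$\square_Q\varphi(x)=\sum_{\pi\in\Pi}I_\pi(\varphi^{(|\pi|)};Q),\tag{1}$$

where

$$I_\pi(f;Q)=\int_Qf(x)\prod_{B\in\pi}\partial_Bx\,du.\tag{2}$$

For $d=2$ these integrals are $\iint f(x)\,\partial_{12}x$ and $\iint f(x)\,\partial_1x\,\partial_2x$. The problem is to define each of them when $x$ is irregular.

**Best previous results.**

- Chouk–Gubinelli [CG] and Chouk–Tindel [CT] proved (1) for $d=2$, Hölder exponents $\gamma_1,\gamma_2>1/3$ and nonlinearities in $C^8_b$, given a rough lift of $x$. They lifted the fractional Brownian sheet (fBs) with Hurst indices above $1/3$.
- For that fBs, [CT] computes the Skorohod–Stratonovich corrections. It obtains Riemann and Wick–Riemann sums only for exponents above $1/2$, and always assumes a product covariance. It leaves open Wick–Riemann sums in the rough case, and non-product covariances.
- Hakiki–Tindel [HT] (2026) obtained Riemann sums for $d=2$, $\gamma_1>1/3$, $\gamma_2>1/2$. They defer the case $\gamma_1,\gamma_2>1/3$, and note that the method of [CG] appears difficult to extend to exponents at most $1/3$.
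- For general $d$, Harang [Har] developed Young integration.

Skorohod formulas for the planar fBs appear in [TV1] for indices above $1/2$. For small indices they are known in the weaker senses of the extended divergence [TV2] and of white noise theory [KJ]. The rough theories of [CP, Le] concern other integrals: those against product drivers $dX_s\,dY_t$, and surface holonomies.

**What is new.** For every $d$ we prove the following.

1. Formula (1), with compensated Riemann sums, holds for **all** exponents $\gamma_i>0$ (Theorem 1). In the range of [CT] we need only $\varphi\in C^6$.
2. **Every** mixed Hölder field has a geometric lift (Theorem 2).
3. A canonical Gaussian lift exists for indices **above $1/4$**, for a class that includes non-product covariances (Theorem 3).
4. In that range the Wick–Riemann sums converge in $L^2$ to Skorohod integrals, and the Itô and conversion formulas hold (Theorem 4). This answers both questions from [CT] mentioned above.
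5. For $d\ge2$ the threshold $1/4$ is sharp, and the symmetry assumption of Theorem 3 cannot be dropped (Theorem 5).

We treat integrands $f(x)$, as in the main theorems of [CT], and not general controlled fields. Our list of lifted quantities differs from those of [CG, HT], and we do not claim that it is minimal.

Several ideas are borrowed. Multiparameter sewing comes from [CG, Har], and Taylor expanding before sewing is the strategy of [HT]. Our definition of a lift is influenced by the split integrals of [CG] and by Hairer's models [Hai]. In one parameter, the threshold $1/4$ is due to Coutin–Qian [CQ], and Wick–Riemann sums are studied in [NT, Li].

## 2. Definitions and results

### 2.1 Pathwise theory

A box is $Q=[a,b]=\prod_iQ_i\subset[0,1]^d$, with $Q_i=[a_i,b_i]$. A grid $\mathcal P$ on $Q$ is a product of partitions $\mathcal P_i$ of the $Q_i$, with meshes $|\mathcal P_i|$. For $S\subset[d]$ put

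$$\square^S_{a,b}x=\sum_{T\subset S}(-1)^{|S\setminus T|}x(b_T,a_{T^c}),\qquad \square_Q=\square^{[d]}_{a,b}.$$

Fix $\gamma\in(0,1]^d$. The space $C^\gamma$ has the norm

$$\|x\|_\gamma=\sup_{S,a,b}\frac{|\square^S_{a,b}x|}{\prod_{i\in S}|b_i-a_i|^{\gamma_i}}.$$

Set $N_i=\lfloor1/\gamma_i\rfloor$, $|N|=\sum_iN_i$ and $\beta_i=(N_i+1)\gamma_i>1$.

Introduce commuting indeterminates $X_z$, for $z\in([0,1]\cup\{*\})^d$. A star in place $i$ stands for the integration variable $u_i$. Let $\mathcal A$ be the space of real polynomials in the $X_z$ of degree at most $|N|$. For smooth $x$, define the *canonical lift*

$$\mathbf X^\pi_Q[P]=\int_QP(u)\prod_{B\in\pi}\partial_Bx(u)\,du,\qquad P\in\mathcal A.\tag{3}$$

Here $P(u)$ is obtained by replacing each star by the corresponding $u_i$, and $X$ by $x$.

Write $X(\langle z_1\rangle\otimes\dots\otimes\langle z_d\rangle)=X_z$ and extend multilinearly in the formal symbols $\langle c\rangle$. An *increment* is an expression $X(\ell_1\otimes\dots\otimes\ell_d)$ in which each $\ell_i$ is a *value* $\langle c\rangle$ or a *difference* $\langle c'\rangle-\langle c\rangle$, with $c,c'\in[0,1]\cup\{*\}$.

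A *monomial* $\tau$ is a formal product of at most $|N|$ increments, and $\deg_i\tau$ is its number of differences in direction $i$. The real numbers $c,c'$ occurring in $\tau$ are its *anchors*. We say that $\tau$ is *anchored in* a box $K$ if its anchors in direction $i$ lie in $K_i$, for each $i$.

**Definition.** A *$\gamma$-rough sheet* over $x\in C^\gamma$ is a family of linear forms $\mathbf X^\pi_Q$ on $\mathcal A$ with three properties.

- It is additive in $Q$ when $Q$ is cut by a hyperplane $\{u_i=c\}$.
- $\mathbf X_Q^\pi[X_aP]=x(a)\mathbf X^\pi_Q[P]$ for $a\in[0,1]^d$ and $\deg P<|N|$.
- The following quantity is finite:

$$\|\mathbf X\|=\|x\|_\gamma+\sup\frac{|\mathbf X_Q^\pi[\tau]|}{\prod_i|K_i|^{\gamma_i(1+\deg_i\tau)}}.\tag{4}$$

The supremum is over $\pi\in\Pi$, boxes $Q\subset K$, and monomials $\tau$ anchored in $K$ with $\deg_i\tau\le N_i$ for all $i$.

Up to the values of the anchors there are finitely many monomials. A rough sheet is therefore a finite list of functions of finitely many real variables. Rough sheets form a complete metric space for $\|\mathbf X-\tilde{\mathbf X}\|$, since the algebraic conditions pass to pointwise limits. A rough sheet is *geometric* if it is a limit of canonical lifts of smooth fields.

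For $a\in[0,1]^d$ define

$$G_af=\sum_{0\le n_i<N_i}\frac1{n!}\,\partial_\lambda^n\Big|_{\lambda=0}\,f\Big(x(a)+\sum_{S\ne\emptyset}\lambda^S\,\square^S_{a,*}X\Big)\in\mathcal A,\qquad\lambda^S=\prod_{i\in S}\lambda_i.\tag{5}$$

For example, if $d=2$ and $1/3<\gamma_i\le1/2$, then with $x_a=x(a)$,

$$G_af=f(x_a)+f'(x_a)(X_{**}-X_a)+f''(x_a)(X_{*a_2}-X_a)(X_{a_1*}-X_a).$$

**Theorem 1.** *Let $\mathbf X$ be a $\gamma$-rough sheet over $x$, and let $f\in C^{|N|}(\mathbb R)$.*

*(i) The limit*

$$I_\pi(f;Q)=\lim_{|\mathcal P|\to0}\sum_{[a,b]\in\mathcal P}\mathbf X^\pi_{[a,b]}[G_af]$$

*exists over arbitrary grids on $Q$. Put $M=\|f\|_{C^{|N|}(x([0,1]^d))}\|\mathbf X\|$. The error of the sum is at most $CM\sum_i|\mathcal P_i|^{\beta_i-1}$, and $|I_\pi(f;Q)|\le CM\prod_i|Q_i|^{\gamma_i}$, with $C=C(d,\gamma)$.*

*(ii) The map $\mathbf X\mapsto I_\pi(f;\cdot)$ is continuous for the norm $\sup_Q|\cdot|/\prod_i|Q_i|^{\gamma_i}$. It is locally Lipschitz if $f\in C^{|N|+1}$. On canonical lifts it equals (2).*

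*(iii) If $\mathbf X$ is geometric, then (1) holds for every $\varphi\in C^{|N|+d}(\mathbb R)$.*

**Theorem 2.** *If $x\in C^\alpha$ and $0<\gamma_i<\alpha_i\le1$ for all $i$, then there is a geometric $\gamma$-rough sheet over $x$.*

This lift is not canonical. It applies, for instance, to almost every sample of any fBs.

### 2.2 Gaussian fields

Let $x$ be a continuous centered Gaussian field on $(-1,2)^d$, with covariance $R(u,v)$ and variance $V(u)=R(u,u)$. Let $H\in(\frac14,\frac12)^d$ and $w_i(s)=|s|^{2H_i-1}$. We use two hypotheses.

**(R)** Let $L=L_1\cdots L_d$, with each $L_i$ taken from the table below. Then the distribution $LR$ is a function satisfying $|LR|\le C\prod_iW_i$, and it is continuous wherever this bound is finite.

| $L_i$ | $W_i$ |
|---|---|
| $1$ | $1$ |
| $\partial_{u_i}$ | $w_i(u_i)+w_i(u_i-v_i)$ |
| $\partial_{v_i}$ | $w_i(v_i)+w_i(u_i-v_i)$ |
| $\partial_{u_i}+\partial_{v_i}$ | $w_i(u_i)+w_i(v_i)$ |

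**(S)** For each $i$, $R$ is invariant under exchanging $u_i$ and $v_i$.

The fBs with Hurst indices $\kappa_i\in(0,1)$ has covariance

$$R(u,v)=\prod_i\tfrac12\big(|u_i|^{2\kappa_i}+|v_i|^{2\kappa_i}-|u_i-v_i|^{2\kappa_i}\big).$$

If all $\kappa_i>1/4$, differentiation shows that it satisfies (R) and (S) whenever $H_i\le\kappa_i$ for all $i$. Non-product examples include sums of independent such sheets, and the covariance $(1+\sum_i|u_i-v_i|^{2H_i})^{-1}$.

Let $\rho$ be a smooth probability density supported in $[-1,1]$. For $0<\varepsilon<1/2$ put

$$x^\varepsilon(u)=\int x(u-\varepsilon r)\prod_i\rho(r_i)\,dr.$$

Let $V^\varepsilon$ be its variance and $\mathbf X^\varepsilon$ its canonical lift on $[0,1]^d$.

**Theorem 3.** *Assume (R) and (S), and let $\gamma_i<H_i$ for all $i$. There is a random geometric $\gamma$-rough sheet $\mathbf X$ over $x$, independent of $\rho$, such that $\mathbb E\|\mathbf X^\varepsilon-\mathbf X\|^q\to0$ for every $q<\infty$.*

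Choosing $\gamma_i>1/4$ gives $N_i\le3$. Hence, almost surely, (1) holds for all boxes and all $\varphi\in C^{4d}$.

Let $\mathcal H$ be the first chaos of $x$, $D$ the Malliavin derivative, and $\delta^k$ the $k$-fold divergence. The map $\delta^k:\mathbb D^{k,2}(\mathcal H^{\otimes k})\to L^2$ is continuous [Nu]. For $g_j\in\mathcal H$, Wick products are given by

$$F\diamond g_1\diamond\dots\diamond g_k=\delta^k(F\,g_1\otimes\dots\otimes g_k).$$

Let $\mathcal G^n$ be the set of $f\in C^n$ such that $|f^{(j)}(y)|\le Ce^{\lambda y^2}$ for all $j\le n$, for some $\lambda$ with $4\lambda\max_{[0,1]^d}V<1$. This is the growth condition of [CT].

**Theorem 4.** *Assume (R).*

*(i) Let $\sigma\subset\pi\in\Pi$, $k=|\pi\setminus\sigma|$ and $f\in\mathcal G^{k+2d}$. As the mesh of the grid $\mathcal P$ on $Q$ tends to zero,*

$$U_{\mathcal P}=\sum_{[a,b]\in\mathcal P}f(x(a))\prod_{B\in\sigma}\square^B_{a,b}V\ \bigotimes_{B\in\pi\setminus\sigma}\square^B_{a,b}x$$

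*converges in $\mathbb D^{k,2}(\mathcal H^{\otimes k})$ to a limit $U$. Hence the Wick–Riemann sums $\delta^k(U_{\mathcal P})$ converge in $L^2$ to the Skorohod integral $I^\diamond_{\pi,\sigma}(f;Q):=\delta^k(U)$. This is also the $L^2$ limit of*

$$\int_Q\prod_{B\in\sigma}\partial_BV^\varepsilon\cdot\Big(f(x^\varepsilon)\diamond\mathop{\Diamond}_{B\in\pi\setminus\sigma}\partial_Bx^\varepsilon\Big)du.\tag{6}$$

*(ii) For $\varphi\in\mathcal G^{4d}$,*

$$\square_Q\varphi(x)=\sum_{\pi\in\Pi}\sum_{\sigma\subset\pi}2^{-|\sigma|}\,I^\diamond_{\pi,\sigma}\big(\varphi^{(|\pi|+|\sigma|)};Q\big).\tag{7}$$

*(iii) Assume also (S), and use the lift of Theorem 3 with $\gamma_i>1/4$. For $f\in\mathcal G^{3d}$,*

$$I_\pi(f;Q)=\sum_{\mathcal M}2^{-n(\mathcal M)}\,I^\diamond_{\pi_{\mathcal M},\sigma_{\mathcal M}}\big(f^{(s(\mathcal M))};Q\big).\tag{8}$$

*Here $\mathcal M$ runs over the families, possibly empty, of disjoint one- or two-element subsets of $\pi$. Each member of $\mathcal M$ is merged into a single block. The resulting partition is $\pi_{\mathcal M}$, and $\sigma_{\mathcal M}$ is the set of blocks coming from $\mathcal M$. Finally, $n(\mathcal M)=\sum_{B\in\sigma_{\mathcal M}}|B|$, and $s(\mathcal M)$ is the number of one-element members of $\mathcal M$.*

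For $d=2$ and $\sigma=\emptyset$, the sums in (i) are the Wick–Riemann sums of [CT]. For the planar fBs, (7) and (8) are the formulas of [CT], now valid for indices above $1/4$.

**Theorem 5.** *Let $Q=[0,1]^d$.*

*(i) Let $d\ge2$, and let $x$ be an fBs with $\min_i\kappa_i\le1/4$. Then $\int_Qx^\varepsilon\,\partial_{[d]}x^\varepsilon$ is not tight along any sequence $\varepsilon\to0$, even after subtracting arbitrary constants. The same holds for $\sum_{[a,b]\in\mathcal P}x(a)\diamond\square_{[a,b]}x$ as $|\mathcal P|\to0$.*

*(ii) Let $d=2$ and $H_1=H_2\in(\frac14,\frac12)$. There is a stationary field satisfying (R) for which $\int_Qx^\varepsilon\,\partial_{12}x^\varepsilon\to-\infty$ in probability.*

## 3. Proof of Theorem 1

Write $P\equiv P'$ if two polynomials agree after substituting $x(a)$ for every star-free $X_a$. The forms $\mathbf X^\pi_Q$ respect this relation. The main point is an exact formula for the dependence of $G_af$ on $a$.

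**Lemma 6.** *Let $\theta\subset[d]$, and let $a,a'\in K$ with $a'_i=a_i$ for $i\notin\theta$. Then*

$$\square^\theta_{a,a'}(G_\cdot f)\equiv\sum_\tau c_\tau\,\tau.$$

*The sum is finite, with a number of terms depending only on $N$. Each $\tau$ is anchored in $K$, with $\deg_i\tau=N_i$ for $i\in\theta$ and $\deg_i\tau<N_i$ otherwise. The coefficients have the form*

$$c_\tau=\int_{[0,1]^\theta}p_\tau(\mu)f^{(k_\tau)}(x^\mu)\,d\mu,\qquad x^\mu=\sum_{S\subset\theta}\mu^S\square^S_{a,a'}x,$$

*with universal polynomials $p_\tau$ and $k_\tau\le|N|$. The number $x^\mu$ is a convex combination of values of $x$.*

*Proof.* Substitute the values of $x$ for the star-free indeterminates, and arbitrary real numbers for the others. Put

$$\ell_i=\langle a_i\rangle+\mu_i(\langle a_i'\rangle-\langle a_i\rangle)+\lambda_i(\langle*\rangle-\langle a'_i\rangle),\qquad F(\mu,\lambda)=f\big(X(\ell_1\otimes\dots\otimes\ell_d)\big).$$

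On functions $g(\mu_i,\lambda_i)$ define

$$\mathsf T_ig=\sum_{n+k<N_i}\frac{\partial_{\mu_i}^k\partial_{\lambda_i}^ng(0,0)}{k!\,n!},\qquad\mathsf T_i'g=\sum_{n<N_i}\frac{\partial_{\lambda_i}^ng(1,0)}{n!}.$$

These are the Taylor polynomials at $0$ of $t\mapsto g(t,t)$ and $t\mapsto g(1,t)$, evaluated at $t=1$. Along these two lines, $\ell_i$ equals $\langle c\rangle+t(\langle*\rangle-\langle c\rangle)$, with $c=a_i$ and $c=a_i'$ respectively. Comparing with (5),

$$\square^\theta_{a,a'}(G_\cdot f)=\prod_{i\in\theta}(\mathsf T'_i-\mathsf T_i)\prod_{i\notin\theta}\mathsf T_i\;F.$$

Taylor's formula in $\mu_i$ gives

$$(\mathsf T_i'-\mathsf T_i)g=\sum_{n<N_i}\int_0^1\frac{(1-\mu_i)^{N_i-n-1}}{n!\,(N_i-n-1)!}\,\partial_{\mu_i}^{N_i-n}\partial_{\lambda_i}^ng(\mu_i,0)\,d\mu_i.$$

We therefore obtain integrals of derivatives of $F$ at $\lambda=0$. Their order in $(\mu_i,\lambda_i)$ is exactly $N_i$ for $i\in\theta$, and less than $N_i$ otherwise.

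Each $\ell_i$ is affine in $(\mu_i,\lambda_i)$. By the chain rule, such a derivative is a sum of terms

$$f^{(k)}(x^\mu)\prod_{j=1}^kX(\ell_{1j}\otimes\dots\otimes\ell_{dj}),\qquad k\le|N|.$$

Each $\ell_{ij}$ is either one of the differences $\langle a_i'\rangle-\langle a_i\rangle$, $\langle*\rangle-\langle a_i'\rangle$, or the convex combination $(1-\mu_i)\langle a_i\rangle+\mu_i\langle a'_i\rangle$. Each differentiation in direction $i$ produces exactly one difference. Expanding the convex combinations proves the lemma. ∎

**Sewing.** Let $\mathcal I$ be the free vector space on the subintervals of $[0,1]$. In direction $i$ we use two kinds of *atoms*:

- an interval $[s,t]$, with weight $(t-s)^{\gamma_i}$;
- a defect $[s,r]+[r,t]-[s,t]$, with weight $(t-s)^{\beta_i}$.

Let $|v|_i$ be the infimum of $\sum_j|c_j|\,\mathrm{weight}(A_j)$ over finite decompositions $v=\sum_jc_jA_j$ into atoms.

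Extend $\Xi([a,b])=\mathbf X^\pi_{[a,b]}[G_af]$ to a linear form on $\mathcal I^{\otimes d}$. Apply it to a tensor product of atoms on a box $K=[a,b]$, with defects at the points $a'_i$ for $i\in\theta$. By additivity in each direction, the result is

$$\mathbf X^\pi_{[a',b]}\big[\square^\theta_{a,a'}(G_\cdot f)\big].$$

By Lemma 6 and (4), its modulus is at most $CM\prod_{i\in\theta}|K_i|^{\beta_i}\prod_{i\notin\theta}|K_i|^{\gamma_i}$. Consequently

$$|\Xi(v_1\otimes\dots\otimes v_d)|\le CM\prod_i|v_i|_i.\tag{9}$$

Identify a partition with the sum of its intervals. A partition $\mathcal P_i$ of $J$ with $n$ interior points has two adjacent intervals of total length at most $2|J|/n$. Merging them and iterating gives $|\mathcal P_i-J|_i\le C|J|^{\beta_i}$. Hence, for a partition $\mathcal P_i$ of $Q_i$ and any refinement $\mathcal P_i'$,

$$|\mathcal P_i|_i\le C|Q_i|^{\gamma_i},\qquad|\mathcal P'_i-\mathcal P_i|_i\le C|\mathcal P_i|^{\beta_i-1}.$$

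The Riemann sum equals $\Xi(\mathcal P_1\otimes\dots\otimes\mathcal P_d)$. Refining one direction at a time and using (9) proves (i).

For (ii), apply the same argument to $\Xi-\tilde\Xi$. By Lemma 6, $M$ is replaced by

$$\|f\|_{C^{|N|}(J)}\|\mathbf X-\tilde{\mathbf X}\|+\|\tilde{\mathbf X}\|\,\varpi(\|x-\tilde x\|_\infty).$$

Here $J$ is a compact interval containing both ranges, and $\varpi$ is a common modulus of continuity of $f,\dots,f^{(|N|)}$ on $J$. This gives both continuity statements.

If $x$ is smooth, then $(G_af)(u)=f(x(u))+O(|u-a|)$ uniformly, so the Riemann sums converge to (2). Finally, (iii) follows from the smooth formula (1) and from (ii). ∎

## 4. Proof of Theorem 2

We write $x$ as a bounded multilinear function of $d$ fixed paths in $\ell^1$, and then lift these paths.

**Step 1: factorization.** Choose $\eta_i\in(\gamma_i,\alpha_i)$ with $1/\eta_i\notin\mathbb N$. Let $(\phi_k)$ be the Faber–Schauder system, consisting of $1$, $s$, and the dyadic hat functions of height one. Let $l_k$ be the length of the support of $\phi_k$, and put

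$$Z^i(s)=\big(l_k^{\eta_i}\phi_k(s)\big)_k\in\ell^1.$$

At each dyadic level, at most two hats are nonzero at $s$ or $t$. Therefore

$$\|Z^i(t)-Z^i(s)\|_{\ell^1}\le C\sum_{j\ge0}2^{-j\eta_i}\min(1,2^j|t-s|)\le C|t-s|^{\eta_i}.$$

The tensor Schauder expansion of $x$ reads

$$x(u)=\sum_{k\in\mathbb N^d}c_k\prod_iZ^i_{k_i}(u_i).\tag{10}$$

Schauder coefficients are combinations of rectangular increments, so $|c_k|\le C\|x\|_\alpha\prod_il_{k_i}^{\alpha_i-\eta_i}$. Thus $c$ is a limit in $\ell^\infty$ of finitely supported arrays.

**Step 2: one-parameter lifts.** We use two known facts.

(a) If $1/\eta\notin\mathbb N$, an $\eta$-Hölder path $Z$ in $\ell^1$ has a weakly geometric lift. That is, there are $\mathbf Z^r_{s,t}\in\ell^1(\mathbb N^r)$, $r\ge1$, satisfying the Chen and shuffle relations, with $\mathbf Z^1_{s,t}=Z(t)-Z(s)$ and $\|\mathbf Z^r_{s,t}\|\le C_r|t-s|^{r\eta}$. This is [LV] for $r\eta<1$, and Lyons' extension theorem [Ly] for the higher levels.

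(b) In finite dimension, for $\gamma<\eta$, such a lift is a limit of iterated integrals of smooth paths. The convergence holds in the $r\gamma$-Hölder norm at each level $r$ up to any prescribed order [FV, Chapters 8–9].

We recall why the construction in [LV] is independent of dimension. Suppose the levels below $r$ are given, with $r\eta<1$. Let $g_J$ be their logarithm on a dyadic interval $J$ with halves $J',J''$. Modulo levels above $r$, we have $e^{g_{J'}}e^{g_{J''}}=e^{g_J+y_J}$, where $y_J$ is a Lie element of degree $r$ and norm $O(|J|^{r\eta})$. Put $z_{[0,1]}=0$ and $z_{J'}=z_{J''}=(z_J-y_J)/2$. Then $e^{g_J+z_J}$ is multiplicative, and $\|z_J\|=O(|J|^{r\eta})$ because $2^{r\eta-1}<1$. Dyadic chaining extends it to all intervals.

Fix a lift as in (a) for each $Z^i$.

**Step 3: tensorization.** Suppose first that in (10) the array $c$ is finitely supported and the paths are smooth. The integrand of $\mathbf X_Q^\pi[\tau]$ is a product of $p\le|N|+d$ factors, each linear in $x$. Therefore

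$$\mathbf X^\pi_Q[\tau]=\sum_{k^1,\dots,k^p\in\mathbb N^d}c_{k^1}\cdots c_{k^p}\prod_iJ_i(k_i^1,\dots,k_i^p).\tag{11}$$

Here $J_i$ is the integral over $s\in Q_i$ of a tensor product of $p$ factors. One factor is $\dot Z^i(s)$. Another $\deg_i\tau$ factors are differences of $Z^i$ between points of $K_i$, one of which may be $s$. The rest are values of $Z^i$.

Substitute $Z^i(s)=Z^i(a_i)+(Z^i(s)-Z^i(a_i))$ and use the shuffle identity. Then $J_i$ becomes a universal finite sum of permuted tensor products. Each product consists of values of $Z^i$, of $q$ increments of $Z^i$ within $K_i$, and of one iterated integral of order $r\le p$ over $Q_i$. In every term,

$$q+r\ge1+\deg_i\tau.$$

This expression makes sense for the lifts of Step 2, and it gives

$$\|J_i\|_{\ell^1}\le C|K_i|^{\gamma_i(1+\deg_i\tau)}.$$

Use it to define (11) for every $c\in\ell^\infty$. The sum is bounded by $\|c\|_\infty^p\prod_i\|J_i\|_{\ell^1}$. By multilinearity, the pair (10), (11) is continuous in the norm (4) as a function of:

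- the array $c\in\ell^\infty$;
- the starting points of the paths;
- their first $|N|+d$ levels, in the $r\gamma_i$-Hölder norms.

If $c$ is finitely supported, only finitely many coordinates of the paths occur. Fact (b) then shows that (11) is a limit of canonical lifts of smooth fields. Truncating $c$ gives the same conclusion for the array of Step 1. By completeness, (11) is a geometric rough sheet over $x$. ∎

## 5. Proof of Theorem 3

### 5.1 Covariance bounds

Let $R^{\varepsilon\varepsilon'}(u,v)=\mathbb E[x^\varepsilon(u)x^{\varepsilon'}(v)]$, where the two mollifiers may differ. We have

$$\int w_i(s-\varepsilon r)\rho(r)\,dr\le Cw_i(s),$$

as one sees by treating $|s|\ge2\varepsilon$ and $|s|<2\varepsilon$ separately. Hence:

**(R′)** The functions $LR^{\varepsilon\varepsilon'}$ obey the bounds in (R) on $[0,1]^{2d}$, uniformly in $\varepsilon,\varepsilon'$. As $\varepsilon,\varepsilon'\to0$, they converge to $LR$ locally uniformly where these bounds are finite.

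For an interval $J$ and $1\le p<1/(1-2H_i)$,

$$\sup_t\int_Jw_i(s-t)^p\,ds\le C|J|^{1+p(2H_i-1)}.\tag{12}$$

Since $H_i>1/4$, this range contains some $p>2$.

Under (S), $R^{\varepsilon\varepsilon}$ also satisfies (S). Therefore

$$\partial_{u_i}R^{\varepsilon\varepsilon}=\partial_{v_i}R^{\varepsilon\varepsilon}=\tfrac12(\partial_{u_i}+\partial_{v_i})R^{\varepsilon\varepsilon}\quad\text{on }\{u_i=v_i\}.\tag{13}$$

This identity may be differentiated in the other directions.

### 5.2 Second moments

**Lemma 7.** *Let $Q\subset K$, and let $\tau$ be anchored in $K$. Put*

$$h_i=|K_i|,\qquad m=\prod_ih_i^{H_i(1+\deg_i\tau)},\qquad Y^\varepsilon=\mathbf X_Q^{\varepsilon,\pi}[\tau].$$

*Then $\|Y^\varepsilon\|_{L^2}\le Cm$, and $Y^\varepsilon$ converges in $L^2$ to a limit independent of $\rho$. If one endpoint of $Q_i$, or one occurrence of an anchor in direction $i$, moves a distance $\Delta$ within $K_i$, then $Y^\varepsilon$ changes by at most $C(\Delta/h_i)^{H_i}m$ in $L^2$.*

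*Proof.* **Step 1: diagrams.** The integrand of $Y^\varepsilon$ is a product of Gaussian variables, which we call *legs*. They are the increments in $\tau$ and the factors $\partial_Bx^\varepsilon(u)$. In direction $i$, each leg is a value, a difference, or the derivative at $u_i$. Exactly one leg is a derivative in direction $i$.

By Wick's theorem, $\mathbb E[Y^\varepsilon Y^{\varepsilon'}]$ is a sum over pairings of the legs of two copies. Each pairing contributes an integral over $(u,v)\in Q\times Q$ of a product of covariances, which we call *edges*. Fix a pairing.

Call an edge *$i$-active* if one of its legs is a difference or a derivative in direction $i$. There are $2(1+\deg_i\tau)$ such legs. Hence there are at least $1+\deg_i\tau$ $i$-active edges.

**Step 2: integration by parts.** If the $u_i$-derivative and the $v_i$-derivative lie on the same edge, integrate by parts in $u_i$. In the boundary terms, $u_i$ is frozen at an endpoint of $Q_i$. In the other terms, the $u_i$-derivative moves to a leg of a different edge.

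This changes only the direction-$i$ components of the legs, so it can be done in each direction in turn. In every resulting term and every direction $i$, the following hold.

- Either $u_i$ is frozen and there is only a $v_i$-derivative, or there are one $u_i$-derivative and one $v_i$-derivative, on different edges.
- Each originally $i$-active edge still carries a derivative or a difference in direction $i$.

**Step 3: bounding an edge.** Let $E_i$ be the set consisting of $0$, the endpoints of $Q_i$, and the anchors in direction $i$. Put

$$\omega_i(s;t)=w_i(s-t)+\sum_{c\in E_i}w_i(s-c).$$

We express each edge through the functions in (R′). This bounds it by a product of one factor per direction, as follows.

- *The edge has no derivative and no difference in direction $i$.* The factor is $1$.
- *It has no derivative, but has a difference between points $c$ and $c'$.* Expand the other leg into values, and write the difference as the integral of a derivative. By (12), the factor is $C|c-c'|^{2H_i}\le Ch_i^{2H_i}$.
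- *It has the $u_i$-derivative.* Expand the other leg into values. A value at $v_i$ or at a point of $E_i$ is covered directly by (R′). A value at $u_i$ can occur only if both legs belong to the first copy, and then we use (13). In all cases the factor is $C\omega_i(u_i;v_i)$.
- *It has the $v_i$-derivative.* In the same way, the factor is $C\omega_i(v_i;u_i)$.

**Step 4: integration.** By (12) and the Cauchy–Schwarz inequality,

$$\sup_s\int_{Q_i}\omega_i(t;s)\,dt\le C|Q_i|^{2H_i},\qquad\iint_{Q_i^2}\omega_i(s;t)\,\omega_i(t;s)\,ds\,dt\le C|Q_i|^{4H_i}.$$

So each edge with a derivative in direction $i$ contributes $C|Q_i|^{2H_i}$. Every $i$-active edge thus contributes at most $Ch_i^{2H_i}$, and every other edge at most $C$. This gives $|\mathbb E[Y^\varepsilon Y^{\varepsilon'}]|\le Cm^2$.

The dominating functions do not depend on $\varepsilon,\varepsilon'$. By (R′) and dominated convergence, $\mathbb E[Y^\varepsilon Y^{\varepsilon'}]$ has a limit as $\varepsilon,\varepsilon'\to0$, and this limit is independent of both mollifiers. The $L^2$ convergence and the independence of $\rho$ follow.

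**Step 5: moving a parameter.** Moving an endpoint produces an integral over a box whose $i$-th side has length $\Delta$. The edge with the $v_i$-derivative then contributes $\Delta^{2H_i}$ in place of $h_i^{2H_i}$.

Moving an anchor from $c$ to $c'$ produces $\pm\mathbf X_Q^{\varepsilon,\pi}[\tau']$. Here $\deg_j\tau'\ge\deg_j\tau$ for all $j$, and one leg of $\tau'$ has the component $\langle c'\rangle-\langle c\rangle$ in direction $i$. Call this leg *short*. A diagram has two short legs.

It suffices to arrange that, in each term, some edge has a short leg and no derivative in direction $i$. That edge then contributes $\Delta^{2H_i}$ in place of $h_i^{2H_i}$. There are three cases.

- *The two derivatives start on the same edge.* After Step 2, at most one other edge receives a derivative. That edge has a leg depending on $u_i$, so it cannot contain both short legs.
- *Each derivative is paired with a short leg.* Integrate by parts in $u_i$. This removes the derivative from one of these two edges. The other does not depend on $u_i$, so it receives no second derivative. Both conclusions of Step 2 still hold.
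- *Neither of the above.* Then some short leg is already on an edge without a derivative. ∎

### 5.3 Uniformity in the parameters

Let $\mathcal K$ be the family of boxes whose sides have the form $[j2^{-n},(j+2)2^{-n}]\subset[0,1]$, with $j,n$ depending on the direction. Every box lies in a member of $\mathcal K$ whose sides are at most four times as long. It therefore suffices to take $K\in\mathcal K$ in (4).

Fix $\pi$, the form of $\tau$, and $K$. Regard $Y^\varepsilon$ as a function of all anchors and all endpoints of $Q$, using oriented integrals. Rescale these parameters from $K$ to $p\in[0,1]^\nu$, and put $F_K(p)=(Y^\varepsilon-Y^{\varepsilon'})/m$.

These variables lie in a fixed finite sum of Wiener chaoses. By Lemma 7 and hypercontractivity,

$$\|F_K(p)\|_{L^q}\le C_q,\qquad\|F_K(p)-F_K(p')\|_{L^q}\le C_q|p-p'|^{1/4},$$

uniformly in $K,\varepsilon,\varepsilon'$. Moreover $F_K(p)\to0$ in $L^q$ for fixed $K$ and $p$. For $q>8\nu$, the fractional Sobolev embedding gives

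$$\sup|F_K|^q\le C\int|F_K|^q+C\iint\frac{|F_K(p)-F_K(p')|^q}{|p-p'|^{\nu+q/8}}\,dp\,dp'.$$

Hence $\mathbb E\sup|F_K|^q$ is uniformly bounded, and it tends to zero for each $K$.

The corresponding part of $\mathbb E\|\mathbf X^\varepsilon-\mathbf X^{\varepsilon'}\|^q$ is at most

$$C\sum_{K\in\mathcal K}\prod_i|K_i|^{q(H_i-\gamma_i)}\;\mathbb E\sup|F_K|^q.$$

If $q(H_i-\gamma_i)>1$ for all $i$, this tends to zero by dominated convergence.

The same argument treats $\|x^\varepsilon-x^{\varepsilon'}\|_\gamma$. Indeed, the second moment of $\square^S_{a,b}x^\varepsilon$ is a single edge without derivatives. One takes $m=\prod_{i\in S}h_i^{H_i}$, and $K_i=[0,1]$ for $i\notin S$.

Thus $\mathbf X^\varepsilon$ is Cauchy in every $L^q$. Its limit is a geometric rough sheet over $x$, and it is independent of $\rho$ by Lemma 7. ∎

## 6. Proof of Theorem 4

**Part (i).** We treat grids and mollifiers together. A *scheme* is a pair $(\varepsilon,\mathcal P)$, where $\varepsilon>0$ is small and $\mathcal P$ is either a grid on $Q=[a,b]$ or the "continuum", of mesh zero. For $r\in Q_i$, let $\underline r$ and $\bar r$ be the endpoints of the grid interval containing $r$. In the continuum, both equal $r$.

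For a function $\psi(s,t)$ of two real variables, put

$$\mathcal S_i\psi=\int_{Q_i}\partial_t\psi(\underline r,r)\,dr.\tag{14}$$

Telescoping, or the chain rule in the continuum, gives the second expression

$$\mathcal S_i\psi=\psi(b_i,b_i)-\psi(a_i,a_i)-\int_{Q_i}\partial_s\psi(r,\bar r)\,dr.\tag{15}$$

For $s,t\in Q$ write $z_B=(t_B,s_{B^c})$, and define

$$\Psi^\varepsilon(s,t)=f(x^\varepsilon(s))\prod_{B\in\sigma}V^\varepsilon(z_B)\bigotimes_{B\in\pi\setminus\sigma}x^\varepsilon(z_B),\qquad U_{\varepsilon,\mathcal P}=\mathcal S_1\cdots\mathcal S_d\Psi^\varepsilon.$$

Here $\mathcal S_i$ acts on $(s_i,t_i)$. Each $t_i$ occurs in exactly one factor. So for a grid, $U_{\varepsilon,\mathcal P}$ is the sum $U_{\mathcal P}$ built from $x^\varepsilon$. In the continuum, $\delta^k(U_{\varepsilon,\mathcal P})$ equals (6).

Take two schemes and an integer $0\le j\le k$. The inner product $\mathbb E\langle D^jU_{\varepsilon,\mathcal P},D^jU_{\varepsilon',\mathcal P'}\rangle$ is obtained by applying $\prod_i\mathcal S_i\mathcal S_i'$ to

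$$\mathbb E\big[f^{(j)}(x^\varepsilon(s))f^{(j)}(x^{\varepsilon'}(s'))\big]\,R^{\varepsilon\varepsilon'}(s,s')^j\prod_{B\in\sigma}V^\varepsilon(z_B)V^{\varepsilon'}(z'_B)\prod_{B\in\pi\setminus\sigma}R^{\varepsilon\varepsilon'}(z_B,z_B').\tag{16}$$

Let $A$ be the union of the blocks in $\pi\setminus\sigma$. Use (15) for $\mathcal S_i$ when $i\in A$, and use (14) for all the other operators.

Derivatives of the expectation in (16) are computed by Gaussian integration by parts. With $y=x^\varepsilon(s)$ and $\tilde y=x^{\varepsilon'}(s')$,

$$\partial_{s_i}\mathbb E[g(y)\tilde g(\tilde y)]=\tfrac12\partial_iV^\varepsilon(s)\,\mathbb E[g''(y)\tilde g(\tilde y)]+\partial_{s_i}R^{\varepsilon\varepsilon'}(s,s')\,\mathbb E[g'(y)\tilde g'(\tilde y)].$$

At most $k+2d$ derivatives fall on either copy of $f$. By the strict growth condition, all the resulting expectations are uniformly bounded for small $\varepsilon,\varepsilon'$. They converge when $\varepsilon,\varepsilon'\to0$ and $s,s'$ converge.

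For $i\in A$, the variable $t'_i$ occurs only in the factor $R^{\varepsilon\varepsilon'}(z_B,z_B')$ with $i\in B$, and this factor does not contain $s_i$. For $i\notin A$, the variables $t_i$ and $t_i'$ occur in different variance factors. Therefore no covariance or variance factor is differentiated twice in the same direction. A derivative of a variance corresponds to $L_i=\partial_{u_i}+\partial_{v_i}$, so (R′) applies to every factor.

Each integrand is thus bounded by a constant times a product over $i$ of the following functions:

- $\big(w_i(r_i)+w_i(r_i-\underline r'_i)\big)\big(w_i(r_i')+w_i(r_i'-\bar r_i)\big)$, for the integral term of (15);
- $w_i(r_i')+w_i(r_i'-c)$ with $c\in\{a_i,b_i\}$, for the boundary terms of (15);
- $w_i(r_i)w_i(r_i')$, for $i\notin A$.

By (12) and Cauchy–Schwarz, these functions are bounded in $L^p$ for some $p>1$, uniformly in the schemes. By (R′), the integrands converge almost everywhere as $\varepsilon,\varepsilon',|\mathcal P|,|\mathcal P'|\to0$. Their limits do not depend on the schemes.

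By Vitali's theorem, the inner products converge. Hence $U_{\varepsilon,\mathcal P}$ converges in $\mathbb D^{k,2}(\mathcal H^{\otimes k})$ as $\varepsilon+|\mathcal P|\to0$. For a fixed grid, $U_{\varepsilon,\mathcal P}\to U_{\mathcal P}$ as $\varepsilon\to0$. So $U_{\mathcal P}$ has the same limit, which proves (i).

**Part (ii).** Put $y=x^\varepsilon$. The identity $Fg=F\diamond g+\langle DF,g\rangle$, valid for $g\in\mathcal H$, yields

$$\partial_i\big(\varphi^{(n)}(y)\big)=\varphi^{(n+1)}(y)\diamond\partial_iy+\tfrac12\varphi^{(n+2)}(y)\,\partial_iV^\varepsilon.$$

Apply $\partial_1,\dots,\partial_d$ successively to $\varphi(y)$, using the Leibniz rule for Wick products. Each new index $i$ does one of three things:

- it joins an existing block;
- it creates a Wick factor $\partial_iy$ and adds one derivative to $\varphi$;
- it creates a factor $\frac12\partial_iV^\varepsilon$ and adds two derivatives to $\varphi$.

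Every pair $\sigma\subset\pi$ arises exactly once. Integrating over $Q$ gives (7) for $x^\varepsilon$. Since $|\pi|+|\sigma|+k+2d=2|\pi|+2d\le4d$, part (i) lets us pass to the limit.

**Part (iii).** Iterating the same product identity expands $f(y)\prod_{B\in\pi}\partial_By$ into Wick products. Each $\partial_By$ either remains a Wick factor, or is contracted with $y$, or is contracted with another $\partial_{B'}y$. A contraction with $y$ adds one derivative to $f$. By (13), for disjoint $B$ and $B'$,

$$\mathbb E[y\,\partial_By]=2^{-|B|}\partial_BV^\varepsilon,\qquad\mathbb E[\partial_By\,\partial_{B'}y]=2^{-|B|-|B'|}\partial_{B\cup B'}V^\varepsilon.$$

This proves (8) for $x^\varepsilon$. The left side converges in probability by Theorems 1 and 3, because $|N|\le3d$. The right side converges in $L^2$ by (i), because $s(\mathcal M)+|\pi_{\mathcal M}\setminus\sigma_{\mathcal M}|\le d$. ∎

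## 7. Proof of Theorem 5

**Part (i).** Assume $\kappa_1\le1/4$. The spectral representation embeds $\mathcal H$ isometrically in $\bigotimes_jL^2(\mu_j)$, where $\mu_j(d\xi)=c_j|\xi|^{-1-2\kappa_j}d\xi$. It sends $x(u)$ to $\bigotimes_j(e^{\mathrm iu_j\xi}-1)$.

Let $Y$ be either of the two approximations. Then $Y-\mathbb EY$ is a double Wiener integral with a product kernel $\bigotimes_jA_j$. In both cases, $A_j(\xi,\eta)$ converges pointwise to

$$A(\xi,\eta)=\int_0^1(e^{\mathrm is\xi}-1)\,\mathrm i\eta\,e^{\mathrm is\eta}\,ds.$$

Write $A^+$ and $A^-$ for the symmetric and antisymmetric parts. The symmetrization of $\bigotimes_jA_j$ is the orthogonal sum of the products with an even number of antisymmetric factors. Hence

$$\operatorname{Var}Y\ge2\,\|A_1^-\|^2\,\|A_2^-\|^2\prod_{j>2}\|A_j^+\|^2.$$

A direct computation gives

$$A^+=\tfrac12(e^{\mathrm i\xi}-1)(e^{\mathrm i\eta}-1),\qquad A^-=\frac{\mathrm i(\eta-\xi)}2\int_0^1e^{\mathrm is(\xi+\eta)}ds-\frac{e^{\mathrm i\eta}-e^{\mathrm i\xi}}2.$$

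Neither function vanishes identically. For $|\xi+\eta|\le1$ and large $\xi$, we have $|A^-|\ge\xi/2$. Therefore

$$\|A^-\|^2_{L^2(\mu_1\otimes\mu_1)}\ge c\int^\infty\xi^{-4\kappa_1}\,d\xi=\infty.$$

Fatou's lemma, applied to each factor, gives $\operatorname{Var}Y\to\infty$.

For any constant $c$, hypercontractivity gives $\|Y-c\|_{L^4}\le3\|Y-c\|_{L^2}$. By the Paley–Zygmund inequality, $\mathbb P\big(|Y-c|\ge\frac12\sqrt{\operatorname{Var}Y}\big)$ is bounded below by a positive absolute constant. This excludes tightness.

**Part (ii).** Write $H=H_1=H_2$. Let $\xi_1,\xi_2$ be independent positive $2H$-stable variables, with characteristic function

$$\chi(t)=\exp\big(-|t|^{2H}e^{-\mathrm i\pi H\operatorname{sgn}t}\big).$$

Consider the stationary covariance

$$R(u,v)=\mathbb E\cos\big(\xi_1(u_1-v_1)+\xi_2(u_2-v_2)\big)=\operatorname{Re}\big[\chi(u_1-v_1)\chi(u_2-v_2)\big].$$

The function $\chi$ is continuous, smooth off $0$, and satisfies $|\chi'(t)|\le C|t|^{2H-1}$. So (R) holds. By Theorem 4(i), $\int_Qx^\varepsilon\diamond\partial_{12}x^\varepsilon$ converges in $L^2$.

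The ordinary integral differs from the Wick integral by the constant

$$\mathbb E[x^\varepsilon\,\partial_{12}x^\varepsilon]=-\Big(\mathbb E\big[\xi_1|\hat\rho(\varepsilon\xi_1)|^2\big]\Big)^2.$$

Since $2H<1$, we have $\mathbb E\xi_1=\infty$. By Fatou's lemma, this constant tends to $-\infty$. ∎
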